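# Recognizing the gnarl: a short proof of Struyve's theorem on polarities of $\mathsf F_4$-quadrangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polarity of a Moufang quadrangle of type $\mathsf F_4$ defines a Moufang set with a family of subsets called spheres. Struyve proved that every permutation preserving the spheres comes from a collineation commuting with the polarity. The difficulty is to recognize the distinguished point, or gnarl, of a sphere. We show that it is the only point of the sphere that lies in no intersection of size at least three with another sphere. This gives a short, direct proof of the theorem.

## 1. The theorem

Let $\Gamma$ be a Moufang quadrangle of type $\mathsf F_4$ with a polarity $\rho$. Let $X$ be the set of *absolute* points, that is, the points $x$ lying on $x^\rho$. We identify $x$ with the flag $\{x,x^\rho\}$, and write $U_x$ for the centralizer of $\rho$ in the unipotent radical of this flag.

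The group $U_x$ is sharply transitive on $X\setminus\{x\}$, and $\mathbb M=(X,(U_x)_{x\in X})$ is a Moufang set ([4]; [1, §§2–3]). In particular, the group $C$ of collineations commuting with $\rho$ is 2-transitive on $X$.

Put $V_x=[U_x,U_x]$. For distinct $x,y\in X$, the set
$$S(x,y)=\{x\}\cup y^{V_x}$$
is a *sphere* with *gnarl* $x$. Replacing $V_x$ by $[U_x,V_x]$ gives the *circles*. Let $Z$ be the set of spheres and $Y$ the set of circles. Spheres and circles are bare subsets of $X$, with no marked point.

Write $\operatorname{Aut}(X,Z)$ and $\operatorname{Aut}(X,Y,Z)$ for the groups of permutations of $X$ preserving the indicated families. The *full projective group* $\operatorname{Aut}\mathbb M$ consists of the permutations that preserve $\{U_x : x\in X\}$ under conjugation.

**Theorem** (Struyve [5, Theorem 3.1, Corollaries 3.2 and 3.3]). *Restriction to $X$ is an isomorphism from $C$ onto*
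$$\operatorname{Aut}\mathbb M=\operatorname{Aut}(X,Y,Z)=\operatorname{Aut}(X,Z).$$
*Moreover, every collineation of $\Gamma$ stabilizing $X$ commutes with $\rho$.*

### Previous work

These Moufang sets were constructed by Mühlherr and Van Maldeghem [4] and studied further by De Medts, Segev and Weiss [1]. Analogous theorems are due to Van Maldeghem [7] for Suzuki groups and to Haot, Struyve and Van Maldeghem [2] for Ree groups.

The only earlier proof of the Theorem that I know is the one in [5]. It supposes that gnarls cannot be recognized and deduces that the derived geometry at a point is a net. It then computes a hypothetical automorphism of this net, using coordinates for $U_x$ and equations of several spheres and circles. Finally it obtains a contradiction from a result on the Suzuki case [7, Lemma 4].

### What is new

We replace that argument by the following criterion.

**Gnarl criterion.** *Let $S$ be a sphere with gnarl $x$, and let $y\in S$. Then $y\neq x$ if and only if some sphere $T\ne S$ through $y$ satisfies $|S\cap T|\geq 3$.*

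The key new fact is that two distinct spheres can share three points (Lemma 3), so the derived geometry is never a net. The reason is that a field element and its conjugate have the same norm.

The proof needs no equations of spheres or circles, no formula for $\rho$, no Tits endomorphism and nothing about Suzuki groups. Of the long relation for $[U_1,U_4]$ that defines $\Gamma$, we use only the case in which the element of $U_1$ is $(0,0,1)$.

The descriptions of $V_x$ and of the spheres, and the reconstruction of $\Gamma$ once gnarls are known, appear in [5]. The bound in Lemma 2 is computed there in coordinates. We prove all of these facts below and assume no lemma of [5].

## 2. Background

Groups act on the right, $a^b=b^{-1}ab$, and $[a,b]=a^{-1}a^b$. We use throughout that a point off a line is collinear with exactly one point of that line.

### Polarities

It is well known that *every line $M$ contains exactly one absolute point*. Indeed, if $M^\rho$ is not on $M$, then $\rho$ reverses the unique path $(M,x,M',M^\rho)$. So $x$ is absolute, and any absolute point of $M$ gives such a path. If $x=M^\rho$ is on $M$, then $x$ is absolute, and a second absolute point $y$ of $M$ would lie with $x$ on both $x^\rho$ and $y^\rho$.

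For points $p,t$, write $p\sim t$ if $p$ lies on $t^\rho$. This relation is symmetric. For $p\notin X$, let $\gamma(p)$ be the unique $x\in X$ with $x\sim p$. For distinct $x,y\in X$, let $p_{xy}$ be the point of $x^\rho$ collinear with $y$. Then $p_{xy}\notin X$ and $\gamma(p_{xy})=x$.

*Every non-absolute point has the form $p_{xy}$, and up to order the related pairs are exactly*
$$x\sim x,\qquad x\sim p_{xy},\qquad p_{xy}\sim p_{yx}\qquad(x,y\in X,\ x\ne y).\tag{1}$$

To see this, apply $\rho$ to the line joining $p_{xy}$ and $y$. Its image is a point of $y^\rho$ collinear with $x$, so it is $p_{yx}$. Thus $p_{xy}\sim p_{yx}$.

Conversely, let $p\notin X$ and let $t$ be any non-absolute point of $p^\rho$. Put $x=\gamma(p)$ and $y=\gamma(t)$. The distinct lines $x^\rho$ and $t^\rho$ meet in $p$ and contain $x$ and $y$ respectively. Hence $x\neq y$ and $p=p_{xy}$. By symmetry $t=p_{yx}$.

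### Root groups

Fix distinct $o,\infty\in X$ and consider the $\rho$-invariant apartment
$$(w_0,\dots,w_7)=(o,\ o^\rho,\ p_{o\infty},\ p_{\infty o}^{\,\rho},\ \infty,\ \infty^\rho,\ p_{\infty o},\ p_{o\infty}^{\,\rho}).$$
For $1\le i\le4$, the root group $U_i$ consists of the collineations fixing every element incident with $w_{i+1}$, $w_{i+2}$ or $w_{i+3}$. Thus $U_i$ fixes $w_i,\dots,w_{i+4}$, where $w_8=w_0$, and $U_i^\rho=U_{5-i}$. The following facts hold in every Moufang quadrangle [6, Chapters 4–5].

- The unipotent radical of $\{\infty,\infty^\rho\}$ is $U_+=U_1U_2U_3U_4$, and factorization in this product is unique.
- $[U_i,U_j]\le U_{i+1}\cdots U_{j-1}$ for $i<j$. In particular, $[U_i,U_{i+1}]=1$.
- $U_1$ acts freely on the points of $w_5$ other than $w_4$, and $U_4$ acts freely on the lines through $w_4$ other than $w_5$.

### Type $\mathsf F_4$

The data defining $\Gamma$ include a separable quadratic extension $L/K$ in characteristic 2 with conjugation $u\mapsto\bar u$, a subfield $K'$ of $K$, and constants $\alpha,\beta\in K^*$ ([6, (16.7)]; see also [3]). Since $\Gamma$ is self-dual and its collineation group is transitive on apartments with a marked flag, we may attach the defining parametrization to our apartment.

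The groups $U_1,U_3$ are copies of the additive group $L'\times L'\times K$, where $L'$ is a subfield of $L$. The groups $U_2,U_4$ are copies of $D=L\times L\times K'$. Subscripts indicate the root group. On $D$ put
$$q(u,v,a)=\beta^{-1}(u\bar u+\alpha v\bar v)+a,\qquad f(c,d)=q(c+d)+q(c)+q(d).$$
The form $f$ is symmetric, satisfies $f(c,c)=0$, and takes every value in $K$ because the trace of $L/K$ does.

Let $e=(0,0,1)_1$ and $r(\lambda)=(0,0,\lambda)_3$ for $\lambda\in K$. We need only the following special cases of the defining relations, for $c,d\in D$:
$$[e,U_3]=[U_1,r(K)]=1,\tag{2}$$
$$[c_2,d_4]=r(f(c,d)),\tag{3}$$
$$[e,c_4]=c_2\,r(q(c)).\tag{4}$$

## 3. Spheres

Write $U=U_\infty$, $V=V_\infty$ and $N=U_2U_3$. Then $N$ is a normal subgroup of $U_+$ of exponent 2, the quotient $U_+/N$ is abelian, and
$$U\cap N=\{c_2c_2^\rho: c\in D\}.$$
By (2), the group $R=r(K)\,r(K)^\rho$ is central in $U_+$. By (3) and its image under $\rho$, we have $[N,U_+]\le R$.

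For $a\in U_1$, the polarity inverts $[a,a^\rho]\in N$ and therefore fixes it. So $[a,a^\rho]=z_az_a^\rho$ for some $z_a\in U_2$. It follows that
$$\hat a:=a^\rho a\,z_a\in U,$$
because $\hat a^\rho=aa^\rho z_a^\rho=a^\rho a\,[a,a^\rho]\,z_a^\rho=\hat a$.

For a non-absolute point $p$, let $S_p$ be the set of absolute points collinear with $p$.

**Lemma 1.** *For distinct $x,y\in X$, we have $S(x,y)=S_{p_{xy}}$. The group $V_x$ is nontrivial and fixes every line through $x$.*

*Proof.* By 2-transitivity we may take $(x,y)=(\infty,o)$.

We first show that $V=U\cap N$. Clearly $V\le U\cap N$. Let $c,d\in D$ and put $a=d_4^\rho$. Since $N$ is abelian and $[N,U_+]$ is central,
$$[c_2c_2^\rho,\hat a]=[c_2,d_4]\,[c_2,d_4]^\rho .$$
As $f$ takes every value, (3) shows that $V$ contains $U\cap R=\{ss^\rho:s\in r(K)\}$. Modulo $R$ the subgroup $N$ is central, so (4) gives
$$[\hat e,\hat a]\equiv[e,d_4]\,[e,d_4]^\rho\equiv d_2d_2^\rho\pmod R.$$
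The two ends lie in $U$, so they differ by an element of $U\cap R\le V$. Hence $V=U\cap N$. In particular, $V$ is nontrivial and fixes $w_6$ and all lines through $\infty$.

Conversely, suppose $g=g_1g_2g_3g_4\in U$, with $g_i\in U_i$, fixes $w_6$. Then $g_1=1$. Since $g$ also fixes $w_6^\rho=w_3$, we get $g_4=1$. So $V$ is the stabilizer in $U$ of $w_6=p_{\infty o}$.

For $g\in U$, the point of $\infty^\rho$ collinear with $o^g$ is $w_6^g$. Thus $o^g\in S_{w_6}$ if and only if $g\in V$. ∎

## 4. The gnarl criterion

**Lemma 2.** *Let $p\neq t$ be non-absolute points. If $\gamma(p)\in S_t$, then $|S_p\cap S_t|\le2$. Consequently, $p\mapsto S_p$ is a bijection from the non-absolute points onto $Z$.*

*Proof.* Put $x=\gamma(p)$. By Lemma 1, any two points of $(S_p\cap S_t)\setminus\{x\}$ can be written as $y$ and $y^v$ with $v\in V_x$. We have $\gamma(t)\ne x$, since otherwise $t=p_{xy}=p$.

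The line $xt$ is fixed by $v$. Its unique point collinear with $y$ is $t$, and so is its unique point collinear with $y^v$. Hence $v$ fixes $t$, and therefore fixes $\gamma(t)\in X\setminus\{x\}$. This forces $v=1$.

Every sphere has at least three points, so the bound shows that $p\mapsto S_p$ is injective. Its image is $Z$ by Lemma 1. ∎

**Lemma 3.** *There are distinct non-absolute points $p,t$ with $|S_p\cap S_t|\ge3$.*

*Proof.* Write $e^\rho=d_4$. By (2), $d_4$ centralizes $U_2$. Since $f$ is symmetric, (3) shows that $d_2$ centralizes $U_4$. By (4), $\hat e=e^\rho e\,d_2$.

Let $c\in D$. As $U_4$ fixes $o$ and $\infty$, the non-absolute point $p(c)=w_2^{c_4}$ is collinear with both. Distinct $c$ give distinct lines $w_3^{c_4}$ through $\infty$, hence distinct points $p(c)$.

Put $s=r(q(c))$ and $k=e\,d_2\,ss^\rho$. Then $e^\rho k=\hat e\,ss^\rho$ lies in $U\setminus N$, and $e^\rho$ fixes $o$. So $o^k$ is an absolute point different from $o$ and $\infty$, and *it depends only on $q(c)$*.

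By (3) and (4), $(e\,c_2)^{c_4}=e\,c_2\,s\,c_2=e\,s$. Since $d_2s^\rho$ lies in $U_2$ and centralizes $U_4$,
$$k=(e\,c_2\,d_2s^\rho)^{c_4}\in(U_1U_2)^{c_4}.$$
Now $U_1U_2$ fixes $w_2$, so $k$ fixes $p(c)$. Therefore $p(c)$ is collinear with all three of $\infty$, $o$ and $o^k$.

Finally, choose $u\in L\setminus K$. The distinct elements $c=(u,0,0)$ and $c'=(\bar u,0,0)$ satisfy $q(c)=q(c')$. Take $p=p(c)$ and $t=p(c')$. ∎

**Proof of the criterion.** By Lemmas 1 and 2, a sphere $T\neq S$ through the gnarl $x$ meets $S$ in at most two points.

Now let $y\in S\setminus\{x\}$, so that $S=S(x,y)$. Take $p,t$ as in Lemma 3 and choose $y'\in S_p\cap S_t$ different from $x'=\gamma(p)$. Then $S_p=S(x',y')$, and $S_t\ne S_p$ by Lemma 2. An element of $C$ mapping $(x',y')$ to $(x,y)$ maps $S_p$ to $S$ and $S_t$ to the required sphere $T$. ∎

## 5. Proof of the Theorem

An element $g$ of $C$ or of $\operatorname{Aut}\mathbb M$ conjugates $U_x$ to $U_{x^g}$, and does the same for their commutator subgroups. So restriction to $X$ gives a homomorphism
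$$C\longrightarrow\operatorname{Aut}\mathbb M\le\operatorname{Aut}(X,Y,Z)\le\operatorname{Aut}(X,Z).$$

Let $g\in\operatorname{Aut}(X,Z)$. By Lemma 2, we can extend $g$ to a permutation of all points of $\Gamma$ by the rule
$$S_{p^g}=(S_p)^g\qquad(p\notin X).\tag{5}$$
By the criterion, $g$ preserves gnarls, so $S(x,y)^g=S(x^g,y^g)$. By Lemma 1, this says that
$$(p_{xy})^g=p_{x^gy^g}.$$
Hence $g$ permutes the pairs listed in (1), and is an automorphism of the relation $\sim$. Define $g$ on lines by $(t^\rho)^g=(t^g)^\rho$. Since $p$ lies on $t^\rho$ exactly when $p\sim t$, the result is a collineation, and it commutes with $\rho$. Thus $C$ maps onto $\operatorname{Aut}(X,Z)$, and the three permutation groups coincide.

Finally, any collineation $g$ stabilizing $X$ satisfies (5). So its restriction to $X$ lies in $\operatorname{Aut}(X,Z)$ and, by Lemma 2, determines $g$. This shows that restriction is injective on $C$. It also shows that every such $g$ equals the element of $C$ just constructed from its restriction. ∎
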